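\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\toba}{\mathscr B}
\newcommand{\wtoba}{\widetilde{\mathscr B}}
\newcommand{\htoba}{\widehat{\mathscr B}}
\newcommand{\bq}{\mathfrak q}
\newcommand{\wbq}{\widetilde{\mathfrak q}}
\newcommand{\cH}{\mathcal H}
\newcommand{\GK}{\operatorname{GK-dim}}
\newcommand{\ad}{\operatorname{ad}_c}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ot}{\otimes}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\pr}[2]{\langle #1,{#2}^{\vee}\rangle}
\newcommand{\vx}[1]{\overset{#1}{\circ}}
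\newcommand{\ed}[1]{\,\overset{#1}{\rule[.5ex]{2.4em}{.4pt}}\,}
\newcommand{\case}{\smallbreak\noindent$\heartsuit$ }
\newcommand{\step}[2]{\smallbreak\noindent\textbf{Step #1.} \emph{#2}}

\begin{document}
\title[Pre-Nichols algebras of Cartan type in any characteristic]{Finite GK-dimensional pre-Nichols algebras of Cartan type in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, in every characteristic, which braidings of connected finite Cartan type have an eminent pre-Nichols algebra, and when it is the distinguished one. Positive characteristic adds exactly four exceptions: $A_3$, $A_4$ and $B_3$ at a third root of unity in characteristic $2$, and $A_4$ at $-1$ in characteristic $3$. Three of them come from the reduction of a Nichols algebra of unidentified type. The fourth comes from a new braided Hopf algebra of dimension $2^83^9$.
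\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $\ku$ be an algebraically closed field of characteristic $p\ge0$. A pre-Nichols algebra of a braided vector space $V$ is a graded braided Hopf algebra lying between the tensor algebra $T(V)$ and the Nichols algebra $\toba(V)$. The diagrams of pointed Hopf algebras are graded duals of such algebras. So the classification of pointed Hopf algebras with finite Gelfand--Kirillov dimension leads to the pre-Nichols algebras with finite $\GK$. One of these is \emph{eminent} if it projects onto all the others by a map that is the identity on $V$.

This notion is due to Andruskiewitsch and Sanmarco \cite{ASa}. Let $p=0$ and let $V$ be of connected finite Cartan type $X_\theta$, with a parameter of order $N$. By \cite[Theorem 1.3]{ASa}, the distinguished pre-Nichols algebra of Angiono \cite{An} is eminent whenever $(X_\theta,N)$ is not one of
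\[(A_2,3),\quad (A_\theta,2),\quad (D_\theta,2),\quad (G_2,4),\quad (G_2,6),\]
and $(A_2,3)$ has a larger eminent pre-Nichols algebra. Parts of the proof assumed that Nichols algebras of diagonal type with finite $\GK$ have finite root systems, which was later established in \cite{AG}. Type $G_2$ was completed in \cite{ACS1}. Other diagonal braidings were treated in \cite{ACS1,ACS2}, and the posets of multigraded pre-Nichols algebras in \cite{AC}. Types $A$ and $D$ with $N=2$ are recorded as open in \cite{AHV}.

All these results are in characteristic $0$. They use repeatedly that a vertex labelled $1$ with a neighbour forces infinite $\GK$. This is false when $p>0$, where there are also new finite root systems \cite{HW}. For $p>0$, Xiong \cite{X} has rigidity theorems for finite-dimensional pre-Nichols algebras of dimension prime to $p$. We know of no earlier determination of eminent pre-Nichols algebras of Cartan type when $p>0$. The purpose of this paper is to remove the hypothesis on $p$.

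\subsection{The main results}\label{subsec:main}
Let $(a_{ij})$ be an indecomposable Cartan matrix of finite type $X_\theta$, $\theta\ge2$, with root system $\Phi$, simple roots $\alpha_i$ and Weyl group $W$. Normalize $(\alpha,\alpha)=2$ for short roots and put $d_i=(\alpha_i,\alpha_i)/2$. Throughout, $V$ has a basis $x_1,\dots,x_\theta$ and a braiding matrix $(q_{ij})$ with
\[q_{ii}=q^{d_i},\qquad q_{ij}q_{ji}=q^{(\alpha_i,\alpha_j)},\qquad \max_i d_i<N:=\ord q\le\infty.\]
The distinguished pre-Nichols algebra $\wtoba(V)$ makes sense for every $p$, see \S\ref{subsec:pre}.

\begin{theorem}\label{thm:main}
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item Outside the cases listed in {\rm(b)} and {\rm(c)}, the distinguished pre-Nichols algebra $\wtoba(V)$ is eminent.
\item If $(X_\theta,N)$ is $(A_2,3)$, or $(D_\theta,2)$ with $\theta\ge4$, then $V$ has an eminent pre-Nichols algebra, and it covers $\wtoba(V)$ properly. Its $\GK$ is $5$ for $A_2$, $21$ for $D_4$, and $\theta^2-1$ for $D_\theta$, $\theta\ge5$.
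\item There is no eminent pre-Nichols algebra when $(X_\theta,N)$ is
\begin{align*}
&(A_2,2),\ (A_3,2), &&\text{for any } p\neq2;\\
&(A_3,3),\ (A_4,3),\ (B_3,3), &&\text{for } p=2;\\
&(A_4,2), &&\text{for } p=3.
\end{align*}
\end{enumerate}
\end{theorem}

The argument needs less than finite $\GK$. Call a graded space $R=\bigoplus_{n\geq0} R^n$ \emph{slow} if, for every $\epsilon>0$, we have $\sum_{k\le n}\dim R^k\le\exp(n^\epsilon)$ for all large $n$.

\begin{theorem}\label{thm:gap}
In cases {\rm(a)} and {\rm(b)}, every slow pre-Nichols algebra of $V$ is a quotient of the eminent one. In particular it has finite $\GK$.
\end{theorem}

As in \cite{AS,ASa}, we adjoin to $V$ a primitive element that fails to vanish. In Section \ref{sec:adjoin} we use the Tits alternative to show that the enlarged root system is finite, and we derive a bound on the weight of the new vertex. This controls the quantum Serre relations (Section \ref{sec:serre}). No other relation has to be examined, because we then reflect the pre-Nichols algebra itself, following Heckenberger and Schneider \cite{HS}. Parts (a) and (b) and Theorem \ref{thm:gap} are proved in Section \ref{sec:eminent}, which also gives the Hilbert series in (b). Part (c) is Propositions \ref{prop:typeA} and \ref{prop:B3-no}.

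\section{Preliminaries}
\subsection{Conventions}
A braiding matrix defines a bicharacter $\bq$ on the lattice of degrees. We put $\wbq(\alpha,\beta)=\bq(\alpha,\beta)\bq(\beta,\alpha)$ and call $q_\alpha=\bq(\alpha,\alpha)$ the \emph{label} of $\alpha$. Two vertices $\alpha,\beta$ of a Dynkin diagram are joined when $\wbq(\alpha,\beta)\ne1$. For $\alpha\in\Phi$ set $N_\alpha=\ord q_\alpha$ and $N_i=N_{\alpha_i}$. We have $\wbq(\alpha,\xi)=q_\alpha^{\pr\xi\alpha}$ and $a_{ij}=\pr{\alpha_j}{\alpha_i}$. The numbering of vertices, the fundamental weights $\omega_i$ and the coordinates $\varepsilon_i$ are those of Bourbaki.

Pre-Nichols algebras are $\N_0$-graded. Those that inherit the $\Z^\theta$-grading of $T(V)$ are called \emph{multigraded}, and $\cH_\toba=\sum_\beta\dim\toba^\beta\,t^\beta$ is the Hilbert series. We write $[u,v]_c=uv-\bq(\deg u,\deg v)vu$, $(\ad x_i)v=[x_i,v]_c$, $x_{i_1\dots i_k}=(\ad x_{i_1})x_{i_2\dots i_k}$ and $\rD(u)=\Delta(u)-u\ot1-1\ot u$.

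The \emph{Serre elements} $(\ad x_i)^{1-a_{ij}}x_j$, $i\neq j$, and the powers $x_i^{N_i}$ are primitive. So is $[u,v]_c$ when $u,v$ are primitive and $\wbq(\deg u,\deg v)=1$.

We use the freeness theorem \cite[Proposition 3.6]{A+}. A connected Hopf algebra $R$ in a Yetter--Drinfeld category is free over each Hopf subalgebra. If $\pi\colon R\to R'$ is a graded Hopf surjection and $Z=R^{\operatorname{co}\pi}$, then $\ker\pi=RZ^+$ and $R\simeq R'\ot Z$ as graded spaces.

\subsection{Growth}
A pre-Nichols algebra with finite $\GK$ is slow. The next lemma is a variant of \cite[Lemma 2.8]{ASa}.

\begin{lemma}\label{lem:prim}
Let $R$ be a slow connected multigraded Hopf algebra, braided by a bicharacter. If $U\subset R$ is spanned by finitely many homogeneous primitive elements, then $\toba(U)$ is slow.
\end{lemma}
\begin{proof}
Filter the subalgebra generated by $U$ by the powers of $\ku+U$. The associated graded algebra projects onto $\toba(U)$, and the $n$-th power lies in degrees at most $Cn$, for a constant $C$.
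\end{proof}

\subsection{Nichols algebras of diagonal type}\label{subsec:roots}
The facts in this subsection hold over any field; see \cite{Kh,H1,HS,HW}. Let $U$ be of diagonal type and dimension $m$. As a $\Z^m$-graded space, $\toba(U)$ is a tensor product of Nichols algebras of homogeneous lines. The degrees of these lines and their negatives are the \emph{roots}.

We define \emph{bases} recursively, starting from the canonical basis of $\Z^m$. For a base $(\gamma_j)$ put $c_{ii}=2$ and
\[c_{ij}=-\min\{n\in\N_0:(n+1)_{q_{\gamma_i}}\big(1-q_{\gamma_i}^n\wbq(\gamma_i,\gamma_j)\big)=0\},\qquad j\ne i.\]
If $c_{ij}$ is finite for all $j$, then the \emph{reflection} $(\gamma_j-c_{ij}\gamma_i)_j$ at $\gamma_i$ is again a base. Elements of bases are \emph{real roots}. If $\gamma_i$ has label $1$ and is joined to $\gamma_j$, then $c_{ij}=1-p$ for $p>0$ and $c_{ij}=-\infty$ for $p=0$.

\begin{enumerate}[leftmargin=*,label=(R\arabic*)]
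\item For any base and $j\ne i$, the vector $\gamma_j+n\gamma_i$ is a root exactly when $0\le n\le-c_{ij}$. The coordinates of a root in a base are all $\ge0$ or all $\le0$. The reflection at $\gamma_i$ changes this sign only for $\pm\gamma_i$.
\item Call $U$ \emph{arithmetic} if all reflections exist and there are finitely many real roots. Then all roots are real and have multiplicity one, and subdiagrams are arithmetic.
\item If the reflections of the canonical base exist and do not change the diagram, then the real roots are those of the generalized Cartan matrix $(c_{ij})$. So $U$ is arithmetic only if $(c_{ij})$ is of finite type. This applies in particular to Cartan type.
\end{enumerate}

Counting roots to bound the growth goes back to \cite{AAH}.

\begin{lemma}\label{lem:count}
If $\toba(U)$ is slow, then the number of roots of norm at most $n$ is $n^{o(1)}$, and all reflections exist.
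\end{lemma}
\begin{proof}
Let $r\le(n+1)^m$ be the number of distinct positive roots of total degree at most $n$. Then $\toba(U)$ has $2^r$ independent elements of degree at most $n(n+1)^m$, so $r=n^{o(1)}$. If some $c_{ij}$ were infinite, (R1) would give linearly many roots.
\end{proof}

\subsection{Pre-Nichols algebras of diagonal type}\label{subsec:pre}
\subsubsection{Duality}
The graded dual $T(V)^*$ is a braided Hopf algebra with no nonzero primitive elements of degree $>1$. Its component $V^*$ of degree one has the same diagram as $V$ and generates $\toba(V^*)$. Taking graded duals identifies the pre-Nichols algebras of $V$ with the graded braided Hopf subalgebras of $T(V)^*$ containing $V^*$.

\subsubsection{Specialization}
\begin{lemma}\label{lem:spec}
Let $V'$ be of diagonal type over a field $F$, and let $A\subset F$ be the ring generated by the labels of its vertices and edges and their inverses. Assume that a ring homomorphism $A\to\ku$ carries the diagram of $V'$ to that of $V$. Then $V$ has a multigraded pre-Nichols algebra with Hilbert series $\cH_{\toba(V')}$.
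\end{lemma}
\begin{proof}
The series depends only on the diagram, so we may take the entries $q'_{ij}$, $i<j$, to be indeterminates. Send them to $q_{ij}$, and extend the homomorphism to a valuation ring $O$ of the enlarged field. The $O$-subalgebra $\toba_O\subset\toba(V')$ generated by the $x_i$ has finitely generated torsion-free, hence free, components. It is a braided bialgebra over $O$, and $\toba_O\ot_O\ku$ is as required.
\end{proof}

\subsubsection{Distinguished pre-Nichols algebras}
Apply this construction with $O=\ku[v]_{(v-q)}$, replacing $q$ by the indeterminate $v$ and keeping the $q_{ij}$, $i<j$. The result is the \emph{distinguished pre-Nichols algebra} $\wtoba(V)$. The Serre elements vanish in it, and by (R2) and (R3)
\[\cH_{\wtoba(V)}=\prod_{\alpha\in\Phi_+}(1-t^\alpha)^{-1}.\]
Up to a twist this is the positive part of the De Concini--Kac--Procesi form. For $p=0$ it is the algebra of \cite{An}.

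\subsubsection{Reflections}
We need the following special case of the reflection of Nichols systems \cite[\S13.5]{HS}. Let $h_i$ be the Hilbert series of $\toba(\ku x_i)$, and let $s_i\in W$ act by $t^\beta\mapsto t^{s_i\beta}$.

\begin{prop}\label{prop:reflect}
Let $\toba$ be a multigraded pre-Nichols algebra of $V$. Assume that $(\ad x_i)^{1-a_{ij}}x_j=0$ for all $j\ne i$, and that $x_i^{N_i}=0$ if $N_i<\infty$. Then the matrix $(\bq(s_i\alpha_j,s_i\alpha_k))_{j,k}$ has a multigraded pre-Nichols algebra $R_i(\toba)$ with
\[\cH_{R_i(\toba)}/h_i=s_i(\cH_\toba/h_i).\]
The construction carries surjections to surjections. \qed
\end{prop}

Here $\toba=K\#\toba(\ku x_i)$, and $R_i(\toba)$ is the bosonization of $K$ over the dual of $\toba(\ku x_i)$. The new matrix has the same diagram as $V$. The formula shows that $R_i(\toba)$ is slow if $\toba$ is.

\section{Adjoining primitive elements}\label{sec:adjoin}
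In this section $N<\infty$. For $\beta\in\Z^\theta$, let $V[\beta]$ be the braided vector space of dimension $\theta+1$ whose bicharacter on $\Z^\theta\oplus\Z\eta$ is the pull-back of $\bq$ along $\eta\mapsto\beta$. Define $V[\beta,\beta']$ in the same way, with new vertices $\eta,\eta'$. By Lemma \ref{lem:prim}, if a slow multigraded pre-Nichols algebra has a nonzero primitive element of degree $\beta$ outside $V$, then $\toba(V[\beta])$ is slow.

Call a real root $\gamma$ \emph{Cartan} if $q_\gamma\ne1$ and all values of $\wbq(\gamma,-)$ are powers of $q_\gamma$. The reflection at $\gamma$ of a base containing it is then given by a linear map $s_\gamma(\xi)=\xi-\pr\xi\gamma\gamma$, where
\begin{equation}\label{eq:cartan}
\pr\xi\gamma\in\Z,\qquad \wbq(\gamma,\xi)=q_\gamma^{\pr\xi\gamma}.
\end{equation}
By \eqref{eq:cartan}, $s_\gamma$ preserves all labels. So it permutes the bases and the real roots.

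The elements of $\Phi$ are Cartan roots, and $s_k(\eta)=\eta+m_k\alpha_k$ with
\[0\le m_k<N_k,\qquad m_k\equiv-\pr\beta{\alpha_k}\pmod{N_k}.\]
Put $\lambda=\sum_km_k\omega_k$. The $s_k$ fix $\eta+\lambda$, so they define an action of $W$ on the larger lattice.

\begin{lemma}\label{lem:group}
Let $L\supset\Z^\theta$ be a lattice of rank $\theta+1$. Let $G\subset GL(L)$ be a group containing reflections that extend $s_1,\dots,s_\theta$. Assume that $G$ preserves a spanning subset of $L$ having $n^{o(1)}$ elements of norm at most $n$. Then $G$ is finite.
\end{lemma}
\begin{proof}
The group $G$ has $n^{o(1)}$ elements of norm at most $n$. So it contains neither a unipotent element $\ne1$ nor a free group of rank two. By the Tits alternative \cite{T} and the Lie--Kolchin theorem, $G$ has a normal subgroup $A$ of finite index that is triangularizable over $\mathbb C$. Intersecting with the congruence subgroup of level $3$, we may assume that $A$ is torsion-free. Commutators in $A$ are unipotent, so $A$ is abelian. An element of $A$ whose eigenvalues are all roots of unity has a unipotent power, so it is trivial.

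Suppose that $s_i$ does not commute with some $a\in A$. Then $b=s_i\cdot as_ia^{-1}$ is a nontrivial element of $A$ and a product of two reflections. Its eigenvalues are therefore $\xi,\xi^{-1},1,\dots,1$ with $\xi$ real and irrational. Work in $L\ot\mathbb Q$. The image $P$ of $b-1$ is the plane spanned by $\alpha_i$ and $a\alpha_i$, and $\ker(b-1)$ is the common fixed space of the two reflections.

Let $j$ be adjacent to $i$. Then $\alpha_j\notin\ker(b-1)$, so $\alpha_j$ is not an eigenvector of $b$ and $s_j$ does not commute with $b$. As before we get $b'=s_j\cdot bs_jb^{-1}$ and a plane $P'\ni\alpha_j$. This plane is stable under $b$ and irreducible under $b'$. Hence $b-1$ is invertible on $P'$, and $P'=P=\mathbb Q\alpha_i+\mathbb Q\alpha_j$.

On this plane $b$ and $b'$ have the same two real eigenlines. Both $s_i$ and $s_j$ interchange these lines, since $s_ibs_i=b^{-1}$ and $s_jb's_j=b'^{-1}$. So $s_is_j$ has real eigenvalues on $P$. This is absurd, as it is a rotation of order $3$, $4$ or $6$.

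Thus $A$ commutes with every $s_i$. It acts by signs on each $\alpha_i$ and on the line $(L/\Z^\theta)\ot\mathbb Q$. Hence $A=1$.
\end{proof}

\begin{prop}\label{prop:finite}
Let $U=V[\beta]$ or $V[\beta,\beta']$, and assume that $\toba(U)$ is slow.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If $\gamma\notin\Z^\theta$ is a Cartan root, then there are no $\alpha,\alpha'\in\Phi$ of equal length with $\pr\gamma\alpha=-2$ and $\pr\gamma{\alpha'}=-1$.
\item If $U=V[\beta]$, then $U$ is arithmetic, and there is a scalar product for which all reflections at Cartan roots are orthogonal.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemmas \ref{lem:count} and \ref{lem:group}, the group generated by $W$ and $s_\gamma$ on $\Z^\theta+\Z\gamma$ is finite. Choose an invariant scalar product. By the integrality in \eqref{eq:cartan}, the first equality forces $|\gamma|^2=2|\alpha|^2$ and the second forces $|\gamma|\le|\alpha'|$.

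(b) By the same lemmas, the group of all automorphisms of $\Z^{\theta+1}$ preserving the real roots is finite. Two bases with the same diagram differ by an element of this group. Finally, there are only finitely many diagrams, because all labels of vertices and edges are powers of $q$.
\end{proof}

In (b), it follows that $|\pr{\gamma}{\gamma'}|\le3$ for all Cartan roots $\gamma,\gamma'$. Also, the orthogonal projection of $\eta$ to the span of $\Phi$ is $-\lambda$.

\begin{lemma}\label{lem:alcove}
Assume that $\toba(V[\beta])$ is slow.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item For $\alpha\in\Phi_+$ we have $\pr\lambda\alpha<N_\alpha$. If $\pr\lambda\alpha>0$, then $\eta+\alpha$ is a root.
\item If $-1\in W$ and $\lambda$ is not proportional to a root, then $\lambda\notin\Z^\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a standard property of finite root systems, cf.\ \cite{CH}. Let $\gamma,\gamma'$ be independent roots such that every root in their plane lies, up to sign, in the cone that they span. Then some base contains both.

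To see this, let $f=f_0+\epsilon f_1$ with $\epsilon>0$ small. Here the linear form $f_0$ vanishes on the plane and on no root outside it, and $f_1$ is positive on $\gamma,\gamma'$. By reflecting at roots where $f<0$, we reach a base on which $f>0$. The elements of this base that occur in $\gamma$ have small value, so they lie in the plane, hence in the cone. As $\gamma$ is extremal in the cone and indivisible in the lattice, it belongs to the base. The same holds for $\gamma'$.

(a) By (R1), the property applies to $\alpha$ and $\eta$. So $-\pr\lambda\alpha=\pr\eta\alpha$ is an entry $c_{ij}$ of some base, and both claims follow.

(b) The longest element of $W$ interchanges $\eta$ and $\eta+2\lambda$. A root $a\eta+b(\eta+2\lambda)$ has $a+b\ne0$ by hypothesis. If $a+b>0$, then $b\ge0$ by (R1), and $a\ge0$ by symmetry. So $\eta$ and $\eta+2\lambda$ are part of a basis of the lattice, and their half-sum $\eta+\lambda$ is not in the lattice.
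\end{proof}

\section{Quantum Serre relations}\label{sec:serre}
We call the following Serre elements \emph{special}: $x_{112}$ and $x_{221}$ for $(A_2,3)$; and $x_{ij}$ for $(D_\theta,2)$, when $i,j$ are end vertices with a common neighbour. Their degrees $\beta$ satisfy $q_\beta=1$ and $\wbq(\beta,-)=1$.

\begin{prop}\label{prop:serre}
Assume that $V$ is not listed in Theorem \ref{thm:main}{\rm(c)}, and let $\toba$ be a slow multigraded pre-Nichols algebra of $V$. Then the Serre elements that are not special vanish in $\toba$. A special Serre element $y$ satisfies $[x_k,y]_c=0$ for all $k$.
\end{prop}

The proof occupies this section. Let $y=(\ad x_i)^{1-a_{ij}}x_j$ be nonzero in $\toba$, and let $\beta$ be its degree. If $N=\infty$, then $\wbq(\alpha_i,\beta)=q_{ii}^{2-a_{ij}}$ shows that $V\oplus\ku y$ has no reflection at $\alpha_i$. This contradicts Lemmas \ref{lem:prim} and \ref{lem:count}.

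So $N<\infty$ and Section \ref{sec:adjoin} applies to $V[\beta]$. It also applies after replacing $V$ by any connected subdiagram containing $i$ and $j$.

\subsection{Type $A_1\times A_1$}\label{subsec:A1A1}
\begin{lemma}\label{lem:one}
Let $\theta\ge3$ and let $\toba(V[\xi])$ be slow. Assume that $q_\xi=1$ and that the $\wbq(\xi,\alpha_k)$ are $\pm1$, not all $1$. Then $p=3$, $V$ is of type $A_\theta$, and $\eta$ is joined to exactly one vertex, which is an end vertex.
\end{lemma}
\begin{proof}
The reflection at $\eta$ exists, so $p$ is an odd prime. It adds $(p-1)\eta$ to the neighbours of $\eta$ and does not change the diagram. By (R3), the Cartan matrix of $V[\xi]$ is of finite type. It is indecomposable of size at least $4$, and every nonzero off-diagonal entry in the row of $\eta$ is $1-p\le-2$. So it is of type $B_{\theta+1}$, with $\eta$ the short simple root.
\end{proof}

Suppose that $a_{ij}=0$. Then $m_i=N_i-2$, $m_j=N_j-2$, and $m_k\equiv-a_{ki}-a_{kj}$ for the other $k$. The sum of the simple coroots along the path from $i$ to $j$ is a coroot $\alpha^\vee$, where $\alpha$ is as long as the longer of $\alpha_i,\alpha_j$. We apply Lemma \ref{lem:alcove}(a) to $\alpha$.

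\case \emph{The path has at least two inner vertices.} Its first and last inner vertices have $m_k\ge1$. So $\pr\lambda\alpha\ge N_i+N_j-2\ge N_\alpha$, which is impossible.

\case \emph{There is one inner vertex $k$, and the lengths differ.} Say $\alpha_i$ is short and $\alpha_j$ is long. The bound reads $N+m_k<4$. So $N=3$ and $m_k=0$, which means that the path is of type $C_3$. Then $\lambda$ takes the value $3$ on the coroot $\alpha_i^\vee+\alpha_k^\vee+2\alpha_j^\vee$, which is impossible.

\case \emph{There is one inner vertex, and the lengths agree.} If $N_i\ge3$, then $\pr\lambda\alpha=2N_i-2\ge N_i$. So $N_i=2$. Then $q_\beta=1$, and $\eta$ is joined by $-1$ to the vertices adjacent to exactly one of $i,j$. If there is no such vertex, then either $y$ is special or we are in case $(A_3,2)$. Otherwise Lemma \ref{lem:one} gives $(A_4,2)$ and $p=3$.

\subsection{Type $A_2$}
Suppose that $a_{ij}=a_{ji}=-1$, and put $r=q_{ii}$. Then $\eta$ has label $r^3$, and $\wbq(\eta,\alpha_i)=r^3$, $\wbq(\eta,\alpha_j)=1$.

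\subsubsection{The case $N_i>3$}
The chain $\alpha_j,\alpha_i,\eta$ is of Cartan type. The product of the two Cartan entries between $\alpha_i$ and $\eta$ is $(N_i-3)(\ord r^3-1)\ge3$. So the chain is not of finite type, a contradiction.

\subsubsection{The case $N_i=2$}\label{subsub:two}
Now $V[\beta]$ is of Cartan type, and its diagram arises from that of $V$ by duplicating the vertex $j$. A finite Dynkin diagram obtained in this way is $A_3$ or $D_{\theta+1}$. So $V$ is of type $A_\theta$ and $j$ is an end vertex; say $y=x_{221}$.

The cases $\theta\le3$ are listed in Theorem \ref{thm:main}(c). Let $\theta\ge4$. Then $x_{223}=0$ by the previous paragraph, and $x_{31}=0$ by \S\ref{subsec:A1A1}. We compute
\begin{align*}
\rD(x_{21})&=2x_2\ot x_1,\qquad \rD(x_{321})=2x_3\ot x_{21}+2x_{32}\ot x_1,\\
\rD(x_{2321})&=2q_{23}\,x_3\ot y-2q_{32}\,x_{223}\ot x_1=2q_{23}\,x_3\ot y.
\end{align*}
In degree $\xi=\alpha_1+2\alpha_2+\alpha_3$, the ideal $(y)$ is spanned by $x_3y$ and $yx_3$. Their images under $\rD$ are multiples of $x_3\ot y+\bq(\alpha_3,\beta)\,y\ot x_3$. Hence $x_{2321}$ is a nonzero primitive element of the slow pre-Nichols algebra $\toba/(y)$.

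We have $q_\xi=1$, and $\xi$ is joined only to $\alpha_4$. So Lemma \ref{lem:one} gives $\theta=4$ and $p=3$, which is listed in Theorem \ref{thm:main}(c).

\subsubsection{The case $N_i=3$ and $p\ne2$}
If $\theta=2$, then $y$ is special. Let $\theta\ge3$. The vertex $\eta$ has label $1$, the values of $\wbq(\eta,-)$ are cube roots of $1$, and $\eta$ is joined to some $\alpha_k$. So $p\ne0$, and therefore $p\ge5$.

By (R1), $\gamma=\alpha_k+3\eta$ is a root. It is Cartan, since $q_\gamma=q_{kk}$ and $\wbq(\gamma,-)=\wbq(\alpha_k,-)$. From $\pr\gamma{\alpha_k}=2-3m_k\ge-3$ we get $m_k=1$. Hence $N_k=3$ and $\pr\eta\gamma\equiv-1\pmod3$. Then $\pr{\alpha_k}\gamma=2-3\pr\eta\gamma\equiv5\pmod9$. This contradicts $|\pr{\alpha_k}\gamma|\le3$.

\subsubsection{The case $N_i=3$ and $p=2$}
Again we may assume $\theta\ge3$. Here $N=3$, so every root with label $\ne1$ is Cartan. We claim that no connected subdiagram containing $i,j$ has one of the following properties.
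\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item $\lambda$ takes a value $\ge3$ on some coroot.
\item The type is $B_n$, $C_n$ or $D_n$ with $n\ge3$, where $D_3=A_3$, and $\lambda=\varepsilon_1+\varepsilon_2+\varepsilon_3$.
\item The type is $A_5$ and $\lambda=\omega_3$.
\end{enumerate}

Property (i) contradicts Lemma \ref{lem:alcove}(a).

In (ii), let $\alpha=\varepsilon_1+\varepsilon_2$ and $\alpha'=\varepsilon_3-\varepsilon_1$. By Lemma \ref{lem:alcove}(a), $\gamma=\eta+\alpha$ is a root. Its label is $q_\alpha^{-1}$ and its orthogonal projection is $-\varepsilon_3$. So $\pr\gamma{\alpha'}=-1$, while the integer $\pr{\alpha'}\gamma=-2|\varepsilon_3|^2/|\gamma|^2$ lies strictly between $-2$ and $0$. By \eqref{eq:cartan}, $q_\gamma=q_{\alpha'}=q_\alpha$, a contradiction.

In (iii), reflect at $\eta$ and then at $\eta+\alpha_3$. We get a base containing $\eta+\alpha_2+\alpha_3$ and $\eta+\alpha_3+\alpha_4$. These have label $1$ and are joined by $q^{-2}$. Their sum $\gamma$ is thus a Cartan root. It pairs to $-1$ with $\alpha_1^\vee$ and to $-2$ with the highest coroot, against Proposition \ref{prop:finite}(a). The claim is proved.

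We now list the $m_k$. A neighbour $k\ne i$ of $j$ has $m_k=-a_{kj}$. A neighbour $k\ne j$ of $i$ has $m_k=2$ if $a_{ki}=-1$, and $m_k=1$ if $a_{ki}=-2$. All other $m_k$ vanish.

\case \emph{The vertex $i$ has a neighbour $k\ne j$.} If $\alpha_k$ is as long as $\alpha_i$, then $\{j,i,k\}$ satisfies (ii). If it is longer, then $\lambda$ takes the value $4$ on the coroot $\alpha_i^\vee+2\alpha_k^\vee$. If it is shorter and $X_\theta\ne B_3$, there is a subdiagram $B_4$ with $\lambda=\omega_1+\omega_4$, or $F_4$ with $\lambda=\omega_3$. In both, $\lambda$ takes the value $3$ on the highest coroot.

\case \emph{The vertex $i$ is an end vertex.} If $j$ is a branch vertex, then a subdiagram $D_4$ satisfies (ii). Otherwise types $B_\theta$, $C_\theta$ and $D_\theta$ satisfy (ii), and so does a subdiagram $B_3$ or $C_3$ of $F_4$. Types $E_\theta$, and $A_\theta$ with $\theta\ge5$, have a subdiagram satisfying (iii).

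\smallbreak
Only $A_3$, $A_4$ and $B_3$ remain, and they are listed in Theorem \ref{thm:main}(c).

\subsection{Type $B_2$}
We restrict to the subdiagram $\{i,j\}=\{s,l\}$, with $\alpha_s$ short and $\alpha_l$ long. For both Serre elements $q_\beta=q^5$.

\case $\beta=\alpha_s+2\alpha_l$. Here $m_s=2$ and $m_l\equiv-3$. If $5\nmid N$, then $V[\beta]$ is of Cartan type with two multiple edges, so it is not arithmetic. If $5\mid N$, then $m_l=N_l-3>0$, and $\lambda=(m_l+1)\varepsilon_1+\varepsilon_2$ contradicts Lemma \ref{lem:alcove}(b).

\case $\beta=3\alpha_s+\alpha_l$. Here $m_s\equiv-4$ and $m_l=1$. Lemma \ref{lem:alcove}(a) for the root $2\alpha_s+\alpha_l$ gives $m_s+1<N_l$. So either $N=4$, or $N\ge5$ is odd. If $N=4$, then $V[\beta]$ is again of Cartan type with two multiple edges.

Let $N\ge5$ be odd. The root $\gamma=\eta+\alpha_s+\alpha_l$ has label $q^8$, so it is Cartan. We have $\pr\gamma{\alpha_l}=0$ and $\pr\gamma{\alpha_s}=4-N<0$. By Proposition \ref{prop:finite}(b), the pairings of $\alpha_l,\alpha_s,\gamma$ form a Cartan matrix of finite type. So the edge between $\alpha_s$ and $\gamma$ is simple. This gives $N=5$ and $q^8=q$, a contradiction.

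\subsection{Type $G_2$}
With $s,l$ as above, there are two possibilities:
\begin{align*}
\beta&=\alpha_s+2\alpha_l,& m_s&\equiv4,& m_l&\equiv-3;\\
\beta&=4\alpha_s+\alpha_l,& m_s&\equiv-5,& m_l&\equiv2.
\end{align*}
In both, $q_\beta=q^7$ and $\lambda\ne0$. If $7\nmid N$, then $V[\beta]$ is of connected Cartan type and contains $G_2$ properly, so it is not arithmetic.

Let $7\mid N$. In the first case $\lambda$ takes the value $N_l+1$ on $\alpha_s^\vee+\alpha_l^\vee$, the coroot of a long root. In the second it takes the value $N+1$ on the coroot $\alpha_s^\vee+3\alpha_l^\vee$. Both contradict Lemma \ref{lem:alcove}(a).

\subsection{Special Serre elements}
If $y$ is special, then $[x_k,y]_c$ is primitive and $V[\beta+\alpha_k]$ is of Cartan type. For $A_2$ its diagram is a triangle. For $D_\theta$ it arises by duplicating the vertex $k$, as in \S\ref{subsub:two}. Neither is of finite type, so $[x_k,y]_c=0$. This completes the proof of Proposition \ref{prop:serre}. \qed

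\section{Eminent pre-Nichols algebras}\label{sec:eminent}
In this section $V$ is not listed in Theorem \ref{thm:main}(c). Let $S$ be the set of elements of $\N_0^\theta$ that are $W$-conjugate to the degree of a special Serre element. Thus $S$ is empty in case (a), and
\[S=\{2\alpha_1+\alpha_2,\ \alpha_1+2\alpha_2\}\ \text{ for }A_2,\qquad S=\{2\varepsilon_1,\dots,2\varepsilon_{\theta-1}\}\ \text{ for }D_\theta,\ \theta\ge5.\]
For $D_4$, the set $S$ consists of the nine images of $2\varepsilon_1,2\varepsilon_2,2\varepsilon_3$ under triality. No two elements of $\Phi_+\cup S$ are proportional.

\subsection{Hilbert series}
We use the convention $t^{\infty\beta}=0$.

\begin{prop}\label{prop:hilbert}
Let $\toba$ be a slow multigraded pre-Nichols algebra of $V$. Then
\[\cH_\toba=\prod_{\beta\in\Phi_+\cup S}\frac{1-t^{n_\beta\beta}}{1-t^\beta},\qquad n_\beta\in\N\cup\{\infty\}.\]
For $\beta\in\Phi_+$, the number $n_\beta$ is infinite or a multiple of $N_\beta$. The $n_\beta$ do not increase on passing to a multigraded quotient.
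\end{prop}
\begin{proof}
There are unique integers $e(\beta)$ with $\cH_\toba=\prod_{\beta\in\N_0^\theta\setminus0}(1-t^\beta)^{-e(\beta)}$. We group the factors of this product by rays.

Given $i$, factor out of $\toba$ the special Serre elements one after the other, and then $x_i^{N_i}$ if $N<\infty$. Each of these elements is primitive and, at its turn, commutes with the generators up to scalars. This follows from Proposition \ref{prop:serre} and the identity $[x_i^{N_i},x_j]_c=(\ad x_i)^{N_i}x_j$. By freeness, each step divides the Hilbert series by that of the subalgebra generated by the element in question.

Now apply Proposition \ref{prop:reflect} and call the result $\rho_i(\toba)$. It is again slow, and its diagram is that of $V$. Let $L$ be a ray other than that of $\alpha_i$. The factor of $\rho_i(\toba)$ on $s_iL$ is the factor of $\toba$ on $L$, divided by the series removed on $L$, if any. It is trivial when $s_iL$ is not in the positive cone.

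Apply the operations $\rho_i$ along a reduced expression of the longest element of $W$. Follow a ray $L$ of the positive cone until it leaves the cone.

If $L$ contains a root, it leaves from the position of some $\alpha_i$, and nothing has been removed on it before. Its factor is then the series of the subalgebra $\ku[x_i]/(x_i^n)$ at that stage. If $n<\infty$, then $x_i^n$ is primitive in $\ku[x_i]$, so $N_i\mid n$.

Otherwise the factor of $\toba$ on $L$ is the product of the series removed on the way. So it is trivial unless $L$ meets $S$. At any stage, the exponent $e$ at the degree of a special Serre element $y$ is $1$ if $y\ne0$, and $0$ if $y=0$. Hence only the first removal on $L$ can be nontrivial, and the factor is the series of some $\ku[y]/(y^n)$.

In both cases $n$ is the nilpotency order of a specified element at a specified stage. As the $\rho_i$ preserve surjections, the last claim follows.
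\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a), (b) and of Theorem \ref{thm:gap}}
Put $\Lambda=\{\beta\in\Z^\theta:\wbq(\beta,-)=1\}$. It contains $S$, and $N_\alpha\alpha$ for $\alpha\in\Phi$ when $N<\infty$. It contains no $\alpha_i$.

\step1{Every pre-Nichols algebra $\toba=T(V)/I$ is graded by $\N_0\times\Z^\theta/\Lambda$. For this grading it has the Hilbert series of a multigraded pre-Nichols algebra.}

The braiding descends to $\toba$, so $I$ is stable under the operators acting in degree $\beta$ by $\bq(\alpha_i,\beta)$ or by $\bq(\beta,\alpha_i)$. This gives the grading.

Order $\Z^\theta$ lexicographically, and let $I_0$ be spanned by the top components of the homogeneous elements of $I$. It is a multigraded ideal with the same Hilbert series as $I$. By a dimension count, the top components of $I\ot T(V)+T(V)\ot I$ span $I_0\ot T(V)+T(V)\ot I_0$. So $I_0$ is also a coideal.

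\smallbreak
If $N=\infty$, Step 1 and Proposition \ref{prop:hilbert} show that every slow pre-Nichols algebra has the Hilbert series of $\toba(V)$. So it equals $\toba(V)=\wtoba(V)$. From now on $N<\infty$.

Let $\widehat E\subset T(V)^*$ be the subalgebra generated by the graded duals of all slow pre-Nichols algebras. It is a braided Hopf subalgebra. It is stable under the torus $(\ku^\times)^\theta$, hence multigraded. Its dual $\htoba$ is a multigraded pre-Nichols algebra that projects onto every slow one.

\step2{All degrees of $\widehat E/\widehat EV^*$ lie in $\Lambda$.}

Let $E$ be the dual of a slow pre-Nichols algebra. By freeness, the Hilbert series of $E/EV^*$ is that of $E$ divided by
\[\cH_{\toba(V)}=\prod_{\alpha\in\Phi_+}\frac{1-t^{N_\alpha\alpha}}{1-t^\alpha}.\]
By Step 1 and Proposition \ref{prop:hilbert}, the left module $E/EV^*$ is concentrated in the zero class of $\Z^\theta/\Lambda$. So $V^*$ annihilates it, that is, $V^*E\subset EV^*$.

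This holds for every such $E$, hence $V^*\widehat E\subset\widehat EV^*$. Thus $\widehat E/\widehat EV^*$ is an algebra generated by the images of the $E/EV^*$, and the claim follows.

\step3{$\GK\htoba<\infty$.}

Let $\pi\colon\htoba\to\toba(V)$ be the projection and $Z=\htoba^{\operatorname{co}\pi}$. By freeness, $Z$ and $\widehat E/\widehat EV^*$ have the same Hilbert series. So the degrees of $Z$ lie in $\Lambda$. The algebra map $(\operatorname{id}\ot\pi)\Delta$ shows that $[x_i,Z]_c\subset Z$. Since $\alpha_i\notin\Lambda$, we get $[x_i,Z]_c=0$.

As $\dim\toba(V)<\infty$, the ideal $\ker\pi=\htoba Z^+$ is generated by finitely many homogeneous elements $z_1,\dots,z_s$ of $Z^+$. They commute with all homogeneous elements up to scalars. So $\htoba$ is spanned by the products of the monomials $z_1^{k_1}\cdots z_s^{k_s}$ with a fixed finite set.

Hence $\htoba$ is eminent, and Theorem \ref{thm:gap} is proved.

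\step4{$\cH_{\htoba}=\prod_{\beta\in\Phi_+\cup S}(1-t^\beta)^{-1}$.}

By Proposition \ref{prop:hilbert}, it suffices to find for each $\beta$ a slow multigraded pre-Nichols algebra with $n_\beta=\infty$. For $\beta\in\Phi_+$ take $\wtoba(V)$. For $\beta\in S$ we apply Lemma \ref{lem:spec} to arithmetic diagrams in characteristic $0$, taken from \cite{H2,AA}. Let $v$ be an indeterminate and $\zeta\in\mathbb C$ a primitive cube root of $1$.

For $A_2$, take the diagram $\vx\zeta\ed{v^{-1}}\vx v$ of type $\mathfrak{br}(2,a)$, and send $\zeta,v\mapsto q$. Its root $2\alpha_1+\alpha_2$ has label $\zeta v^{-1}$, of infinite order. The other element of $S$ is obtained by symmetry.

For $D_\theta$, start from the Cartan diagram of type $D_\theta$ with parameter $v$. Relabel the vertices $\theta-1$ and $\theta$ by $-1$, and join them by an edge $v^2$. The result is of super type $\mathfrak{osp}(2|2\theta-2)$, and we send $v\mapsto-1$. The vectors $2\varepsilon_1,\dots,2\varepsilon_{\theta-1}$ are roots with label $v^2$. For $D_4$ we also use triality.

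\smallbreak
If $S$ is empty, Step 4 shows that $\htoba\to\wtoba(V)$ is an isomorphism, which is (a). Otherwise it gives $\GK\htoba=|\Phi_+|+|S|$, which is (b). \qed

\section{On the exceptional cases}
An eminent pre-Nichols algebra is unique. So it is stable under $(\ku^\times)^\theta$, hence multigraded. In each case of Theorem \ref{thm:main}(c), we construct two pre-Nichols algebras with finite $\GK$ that have no common slow multigraded cover.

\subsection{Type $A_\theta$}
\begin{prop}\label{prop:typeA}
In the five cases of type $A$ in Theorem \ref{thm:main}{\rm(c)}, there is no eminent pre-Nichols algebra.
\end{prop}
\begin{proof}
The following diagrams are arithmetic in characteristic $0$, see \cite{H2,AA}:
\begin{gather*}
G_2\colon\ \vx v\ed{v^{-3}}\vx{v^3},\qquad\quad \mathbf G(3)\colon\ \vx{-1}\ed{v^{-1}}\vx v\ed{v^{-3}}\vx{v^3},\\
\mathfrak{ufo}(5)\colon\ \vx\zeta\ed{-\zeta^{-1}}\vx{-\zeta}\ed{-\zeta^{-1}}\vx{-\zeta}\ed{-\zeta^{-1}}\vx{-\zeta}.
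\end{gather*}
Reflect the last one at the vertices $1,2,3$ in turn, and renumber. We get the arithmetic diagram
\begin{equation}\label{eq:ufo}
\vx{-\zeta}\ed{-\zeta^{-1}}\vx{-1}\ed{-\zeta}\vx{-1}\ed{-\zeta}\vx{-1},\quad\text{with a further edge $\zeta$ joining $2$ and $4$.}
\end{equation}

Lemma \ref{lem:spec} turns these into pre-Nichols algebras with finite $\GK$. If $c_{ij}<a_{ij}$, then the Nichols algebra in characteristic $0$ has no relation in degree $(1-a_{ij})\alpha_i+\alpha_j$. So the Serre element of this degree is nonzero in the specialization. This gives the column $y$ of the table below. Reversing the numbering of the vertices gives a second algebra, in which $y'\ne0$.
\[
\begin{array}{l|l|l|l|l}
\text{case}&\text{diagram}&\text{specialization}&y&y'\\\hline
(A_2,2)&G_2&v\mapsto-1&x_{112}&x_{221}\\
(A_3,2)&\mathbf G(3)&v\mapsto-1&x_{223}&x_{221}\\
(A_4,2),\ p=3&\eqref{eq:ufo}&\zeta\mapsto1&x_{24}&x_{13}\\
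(A_3,3),\ p=2&\mathfrak{ufo}(5),\text{ vertices }1,2,3&\zeta\mapsto q&x_{112}&x_{332}\\
(A_4,3),\ p=2&\mathfrak{ufo}(5)&\zeta\mapsto q&x_{112}&x_{443}
\end{array}
\]
In an eminent pre-Nichols algebra both $y$ and $y'$ would be nonzero. Then $\toba(V[\beta,\beta'])$ would be slow, where $\beta,\beta'$ are their degrees.

In the first two rows, $V[\beta,\beta']$ is of affine Cartan type $A_3^{(1)}$ and $D_4^{(1)}$ respectively. In the third row, $\eta$ and $\eta'$ have label $1$ and are joined by $-1$. So (R3) applies to this subdiagram, with the Cartan matrix $A_1^{(1)}$. In these three rows the number of real roots grows at least linearly, against Lemma \ref{lem:count}.

In the last two rows, $\eta$ and $\eta'$ have label $1$ and are joined by $q^{-2}$, respectively $q^{-1}$. As $p=2$, the sum $\gamma=\eta+\eta'$ is a real root, and it is Cartan. Its pairings with the coroots are those of $-\omega_3-\omega_{\theta-2}$. So it pairs to $-1$ with $\alpha_3^\vee$ and to $-2$ with the highest coroot, against Proposition \ref{prop:finite}(a).
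\end{proof}

\subsection{Type $B_3$ with $N=3$ and $p=2$}
We abbreviate $a\alpha_1+b\alpha_2+c\alpha_3$ to $abc$, and put
\[\beta=120,\qquad\Omega=\{000,\,001,\,011,\,111,\,012,\,112,\,122,\,123\}.\]

\begin{prop}\label{prop:B3}
There is a multigraded pre-Nichols algebra $\toba_1$ of $V$ with
\[\cH_{\toba_1}=\cH_{\toba(V)}\prod_{\tau\in\Omega}(1+t^{\beta+\tau}).\]
Thus $\dim\toba_1=2^83^9$, and $x_{221}\ne0$ in $\toba_1$.
\end{prop}
\begin{proof}
Let $U$ be any braided vector space with the diagram of $V[\beta]$. The vertex $\eta$ has label $1$ and is joined only to $\alpha_3$, by $q^{-1}$. Put $\eta_\tau=\eta+\tau$.

\step1{The positive roots of $U$ are those of $\Phi$ and the $\eta_\tau$, $\tau\in\Omega$.}

The $\eta_\tau$ form the $W$-orbit of $\eta$, so they have label $1$. Reflecting at them in the order listed, we obtain the bases
\begin{gather*}
\{\alpha_1,\alpha_2,\eta_{001},-\eta_{000}\},\quad\{\alpha_1,\alpha_3,\eta_{011},-\eta_{001}\},\quad\{\alpha_2,\eta_{111},\eta_{012},-\eta_{011}\},\\
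\{\alpha_1,\alpha_2,\eta_{012},-\eta_{111}\},\quad\{\alpha_2,\eta_{112},-\eta_{111},-\eta_{012}\},\quad\{\alpha_1,\alpha_3,\eta_{122},-\eta_{112}\},\\
\{\alpha_1,\alpha_2,\eta_{123},-\eta_{122}\},\quad\{\alpha_1,\alpha_2,\alpha_3,-\eta_{123}\}.
\end{gather*}
In the last base, every root with positive $\eta$-coordinate is negative. So the claim follows from (R1).

\step2{If $\toba(U)$ has minimal relations of degrees $m\eta+\sigma$ and $m'\eta+\sigma'$, and $m\beta+\sigma=m'\beta+\sigma'$, then $m=m'$.}

We use two restrictions on these degrees. The first comes from the antipode, as in \cite[\S2]{X}. Its square acts on $T(V)$ in degree $abc$ by the scalar
\[\kappa(abc)=q^{\,2a^2+2b^2+c^2-2ab-2bc-2a-2b-c},\]
and on $T(U)$ in degree $m\eta+\sigma$ by $\kappa(m\beta+\sigma)$. A minimal relation is a nonzero primitive element modulo the relations of lower degree, so $\kappa(m\beta+\sigma)=1$. Now $\kappa(121)=\kappa(132)=\kappa(221)=q^{-4}$ and $\kappa(242)=q^{-2}$. Hence
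\begin{equation}\label{eq:kappa}
m\beta+\sigma\notin\{121,\,132,\,221,\,242\}.
\end{equation}

The second restriction comes from words in the letters $\mathtt0<\mathtt1<\mathtt2<\mathtt3$, where $\mathtt0$ is the generator of degree $\eta$. Call a word \emph{normal} if in $\toba(U)$ it is not a linear combination of lexicographically greater words of the same degree. Factors of normal words are normal. Every minimal relation has the degree of an \emph{obstruction}, that is, of a non-normal word whose proper factors are normal.

By \cite{Kh} and Step 1, the normal Lyndon words correspond bijectively to the positive roots. The normal words are their non-increasing products, with exponents less than $3$ for the roots in $\Phi_+$ and less than $2$ for the $\eta_\tau$. So an obstruction is such a cube or square, or else a Lyndon word $uv$ with $u<v$ normal Lyndon words. In particular $m\le2$. We list the possibilities for its degree $m\eta+\sigma$.

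\case $m=0$, and the letter $\mathtt1$ occurs. A word starting with its smallest letter, which occurs only once, is a Lyndon word. By taking prefixes, the normal Lyndon words starting with $\mathtt1$ must be
\[u_1=\mathtt1,\quad u_2=\mathtt{12},\quad u_3=\mathtt{123},\quad u_4=\mathtt{1233},\quad u_5=\mathtt{12332}.\]
For $l>k+1$, the word $u_ku_l$ has the non-normal proper prefix $u_ku_{k+1}$. So the obstructions are among the $u_k^3$, the $u_ku_{k+1}$, and the non-normal words $u_k\mathtt2$, $u_k\mathtt3$. Among their degrees, those that are componentwise $\ge\beta$ are
\begin{equation}\label{eq:list}
120,\ 121,\ 132,\ 123,\ 221,\ 223,\ 234,\ 330,\ 333,\ 336,\ 366.
\end{equation}

\case $m=1$. Deleting the last letter leaves a normal Lyndon word. So $\sigma$ belongs to $\Omega':=\Omega+\{100,010,001\}$.

\case $m=2$. Here $\sigma\in\Omega+\Omega$. If the letter $\mathtt1$ does not occur, the two factors are among $\mathtt0$, $\mathtt{03}$, $\mathtt{032}$, $\mathtt{0323}$. Each of these is a prefix of the next, so only the squares are obstructions. Then $\sigma\in\{000,002,022,024\}$.

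\smallbreak
Suppose now that $m>m'$.

If $(m,m')=(1,0)$, then $\sigma'$ is in \eqref{eq:list} and in $\beta+\Omega'$. This leaves $121$, $132$ and $221$, which \eqref{eq:kappa} excludes.

If $(m,m')=(2,0)$, then $\sigma'\ge240$, so $\sigma'=366$. But then $\sigma=126\notin\Omega+\Omega$.

If $(m,m')=(2,1)$, then $\beta+\sigma\in\Omega'$, so
\[\sigma\in\{001,\,002,\,003,\,004,\,012,\,013,\,102,\,103\}.\]
The last two are not in $\Omega+\Omega$. Hence $\sigma=002$ and $2\beta+\sigma=242$, which \eqref{eq:kappa} excludes. Step 2 is proved.

\step3{Construction of $\toba_1$.}

The subalgebra $\toba(V^*)$ fills $T(V)^*$ in the degrees componentwise smaller than $\beta$, and has codimension one in degree $\beta$. Choose $z\in T(V)^*$ of degree $\beta$ outside $\toba(V^*)$. Then $\rD(z)\in\toba(V^*)^{\ot2}$, so $V^*$ and $z$ generate a Hopf subalgebra $E$.

Let $F_m\subset E$ be spanned by the products with at most $m$ factors $z$. This is a Hopf algebra filtration, and $\gr E$ is a pre-Nichols algebra of a space $U$ as above. We denote the degree $m\eta+\sigma$ by $(\xi,m)$, where $\xi=m\beta+\sigma$ is the degree in $E$. We claim that $\gr E\to\toba(U)$ is injective. By Step 1, $\toba_1=E^*$ is then as required.

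Suppose not. Take $\bar u\ne0$ in the kernel, of degree $(\xi,m)$, with the total degree of $\xi$ minimal. Then $\bar u$ is primitive, and $\toba(U)$ has a minimal relation of degree $(\xi,m)$. Lift $\bar u$ to $u\in F_m$ of degree $\xi$.

If $\rD(u)\ne0$, then it has filtration degree $m'<m$. By the minimality of $\xi$, its leading term is a $2$-cocycle of degree $(\xi,m')$ in the reduced cobar complex of $\toba(U)$. The second cohomology of this complex is dual to the space of minimal relations of $\toba(U^*)$. The restrictions used in Step 2 depend only on the diagram, so this space vanishes in degree $(\xi,m')$.

Thus the cocycle is a coboundary. Subtracting a suitable element of $F_{m'}$ from $u$ lowers the filtration degree of $\rD(u)$ and does not change $\bar u$. After finitely many such corrections, $u$ is a nonzero primitive element of $T(V)^*$ of total degree $>1$. This is a contradiction.
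\end{proof}

\begin{prop}\label{prop:B3-no}
For $(B_3,3)$ and $p=2$ there is no eminent pre-Nichols algebra.
\end{prop}
\begin{proof}
Apply Proposition \ref{prop:B3} to the matrix $(\bq(s_3\alpha_j,s_3\alpha_k))_{j,k}$. By its Hilbert series, the resulting algebra satisfies $x_3^3=x_{31}=x_{3332}=0$. Its reflection at the vertex $3$ is a finite-dimensional pre-Nichols algebra $\toba_2$ of $V$, with
\[\cH_{\toba_2}=\cH_{\toba(V)}\prod_{\tau\in\Omega}(1+t^{s_3(\beta+\tau)}).\]
The least of the degrees $s_3(\beta+\tau)$ is $\beta'=123$. So $\toba_2^*$ contains an element $z'\notin\toba(V^*)$ of degree $\beta'$ with $\rD(z')\in\toba(V^*)^{\ot2}$.

The dual of an eminent pre-Nichols algebra would contain both $z$ and $z'$. Filter the subalgebra generated by $V^*$, $z$ and $z'$ by the number of factors $z$ or $z'$. The associated graded Hopf algebra is slow, and the classes of $z$ and $z'$ are nonzero and primitive. By Lemma \ref{lem:prim}, $\toba(V[\beta,\beta'])$ is slow.

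Here $\eta$ and $\eta'$ have label $1$, and each is joined only to $\alpha_3$, by $q^{-1}$. Reflecting at $\eta$ and then at $\eta'$ shows that $\gamma=\alpha_3+\eta+\eta'$ is a real root. Its label is $q^{-1}$, so it is Cartan. For the long roots $010$ and $122$, the pairings of $\gamma$ with their coroots are $-1$ and $-2$. This contradicts Proposition \ref{prop:finite}(a).
\end{proof}

The proof of Theorem \ref{thm:main} is complete. Two problems are not settled here.

\begin{question}
Describe all pre-Nichols algebras with finite $\GK$ in the four exceptional cases with $p=2$ or $p=3$.
\end{question}

\begin{question}
For which $V$ does Theorem \ref{thm:gap} hold with subexponential growth in place of slow growth?
\end{question}

\begin{thebibliography}{ACS2}
\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On finite dimensional Nichols algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017), 353--573.
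\bibitem[A+]{A+} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218} (2014), 684--703.
\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras of diagonal type}, arXiv:1803.08804.
\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin, \emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.
\bibitem[ASa]{ASa} N. Andruskiewitsch and G. Sanmarco, \emph{Finite GK-dimensional pre-Nichols algebras of quantum linear spaces and of Cartan type}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 296--329.
\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. \textbf{171} (2010), 375--417.
\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups \textbf{21} (2016), 1--33.
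\bibitem[AC]{AC} I. Angiono and E. Campagnolo, \emph{Posets of finite GK-dimensional graded pre-Nichols algebras of diagonal type}, Doc. Math. \textbf{30} (2025); arXiv:2403.18465.
\bibitem[ACS1]{ACS1} I. Angiono, E. Campagnolo and G. Sanmarco, \emph{Finite GK-dimensional pre-Nichols algebras of super and standard type}, arXiv:2009.04863.
\bibitem[ACS2]{ACS2} I. Angiono, E. Campagnolo and G. Sanmarco, \emph{Finite GK-dimensional pre-Nichols algebras of (super)modular and unidentified type}, arXiv:2110.11217.
\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv:2212.08169.
\bibitem[CH]{CH} M. Cuntz and I. Heckenberger, \emph{Finite Weyl groupoids of rank three}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1369--1393.
\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.
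\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220} (2009), 59--124.
\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.
\bibitem[HW]{HW} I. Heckenberger and J. Wang, \emph{Rank 2 Nichols algebras of diagonal type over fields of positive characteristic}, SIGMA \textbf{11} (2015), 011.
\bibitem[Kh]{Kh} V. Kharchenko, \emph{A quantum analog of the Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic \textbf{38} (1999), 259--276.
\bibitem[T]{T} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.
\bibitem[X]{X} R. Xiong, \emph{Pre-Nichols algebras and generation of pointed Hopf algebras in positive characteristic}, arXiv:2610.25242.
\end{thebibliography}
\end{document}
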